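\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\imp}{\Rightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Weak mixing and unitary coefficients]
{Weak mixing and unitary coefficients: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Glasner and Weiss showed that a nonsingular action is weakly mixing exactly when it is ergodic with unitary coefficients. We give an elementary proof, in which weak mixing is tested against a single compact $G$-space, the unit ball of $L_\infty(X,\mu)$. No Gaussian dynamical system is constructed, and neither its ergodic theory nor the ergodic decomposition theorem is needed.
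\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Throughout, $G$ is a locally compact second countable group and $\Xb=(X,\Bcal,\mu,G)$ is a \emph{nonsingular system}: $G$ acts in a Borel way on the standard probability space $(X,\Bcal,\mu)$ and takes null sets to null sets. Invariance of a set or a function, and equivariance of a map, mean that the relevant identity holds almost everywhere for each $g\in G$. Likewise ``constant'' means constant almost everywhere. Products carry the diagonal action.

Our purpose is to simplify the proof of the main theorem of Glasner and Weiss \cite[Theorem 1.2]{GW}, which identifies the fourth and fifth of the following properties.

\begin{defn}
The system $\Xb$ is said to be
\begin{enumerate}
\item
\emph{ergodic} when its invariant sets are null or conull, or equivalently when its invariant real measurable functions are constant;
\item
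\emph{doubly ergodic} (DE) when $\Xb\times\Xb$ is ergodic;
\item
\emph{ergodic with isometric coefficients} (EIC) when, for each isometric action of $G$ on a separable metric space, all equivariant Borel maps from $X$ to that space are constant;
\item
\emph{ergodic with unitary coefficients} (EUC) when, for each unitary representation $\{U_g\}$ of $G$ on a separable Hilbert space $H$, all equivariant Borel maps $X\to H$ are constant;
\item
\emph{weakly mixing} (WM) when $\Xb\times\Yb$ is ergodic for each ergodic probability preserving system $\Yb$;
\item
\emph{$L_\infty$ weakly mixing} ($L_\infty$-WM) when each finite dimensional invariant subspace of $L_\infty(X,\mu)$ consists of constants.
\end{enumerate}
\end{defn}

\begin{rmks}
\begin{enumerate}
\item
Ergodicity with coefficients goes back to Burger and Monod \cite{BM}. The easy implication EUC $\imp$ WM is also found in \cite[Proposition 2.4]{MS}.
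\item
The substance of the theorem is WM $\imp$ EUC. Its precursors for a single transformation are Keane's multiplier theorem \cite[Theorem 2.7.1]{Aa} and the work in \cite{Be} and \cite{ALW}. For general groups the only earlier argument we know is that of \cite{GW}, to which recent work such as \cite{TZ} also refers.
\item
That argument builds a Gaussian dynamical system from the representation and appeals to its ergodicity. We keep from it the idea of pairing the equivariant map with Gaussian noise. However, we let $G$ act only on functions on $X$, where the action is already given, and not on the noise. Of normal variables we use only that a square summable combination of independent standard ones is normal.
\end{enumerate}
\end{rmks}

In the first section we show that, for a weakly mixing system, an invariant measure on the unit ball of $L_\infty(X,\mu)$ lives on the constants. In the second we deduce the equivalence of WM and EUC, along with the whole chain of implications of \cite[Theorem 1.1]{GW}. The last section compares the two proofs and is not needed for either theorem.

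\section{The unit ball of $L_\infty$}\label{sec,ball}

Let $K$ be the set of real $f\in L_\infty(X,\mu)$ with $\|f\|_\infty\le 1$. In the weak$^*$ topology it is compact and metrizable. The formula $(gf)(x)=f(g^{-1}x)$ defines an action of $G$ on $K$. Each $g$ acts as a homeomorphism, since by nonsingularity it is the adjoint of an isometry of $L_1(\mu)$.

We need to evaluate elements of $K$ at points of $X$. Take an increasing sequence of finite Borel partitions generating $\Bcal$, let $A_n(x)$ be the cell of the $n$-th partition that contains $x$, and put
$$
E(x,f)=\limsup_{n\to\infty}\frac{1}{\mu(A_n(x))}\int_{A_n(x)}f\,d\mu
\qquad (\text{with } 0/0=0).
$$
This is a Borel function on $X\times K$, and the martingale convergence theorem gives
\begin{equation}\label{eval}
E(\cdot,f)=f\quad\mu\text{-a.e., for every } f\in K.
\end{equation}
In particular, for $h\in L_1(\mu)$ the integral $\int (gf)h\,d\mu=\int E(g^{-1}x,f)h(x)\,d\mu(x)$ is a Borel function of $(g,f)$. Thus the action on $K$ is Borel.

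\begin{prop}\label{ball}
If $\Xb$ is WM, then every invariant Borel probability measure $\nu$ on $K$ is carried by the set $C\subset K$ of constant functions.
\end{prop}

\begin{proof}
First let $\nu$ be ergodic. By \eqref{eval}, for all $g$ and $f$,
$$
E(gx,gf)=(gf)(gx)=f(x)=E(x,f)\quad\text{for $\mu$-a.e. } x .
$$
So $E$ is an invariant function on $(X\times K,\mu\times\nu)$. By WM it is constant, and \eqref{eval} gives $\nu(C)=1$.

The invariant probability measures on $K$ form a weak$^*$ compact convex set. By the Krein--Milman theorem this set is the closed convex hull of its extreme points. These are ergodic, since conditioning on a nontrivial invariant set and on its complement splits an invariant measure. As $C$ is closed, the condition $\nu(C)=1$ is closed and convex. It therefore passes from the extreme points to all invariant $\nu$.
\end{proof}

\section{The implications}

\begin{thm}[Glasner--Weiss]\label{imp}
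Every nonsingular system satisfies
$$
\mathrm{DE}\ \imp\ \mathrm{EIC}\ \imp\ \mathrm{EUC}\ \Leftrightarrow\ \mathrm{WM}\ \imp\ L_\infty\text{-}\mathrm{WM}\ \imp\ \text{ergodicity}.
$$
When $\mu$ is invariant, the first five properties coincide.
\end{thm}

\begin{proof}
The middle equivalence is Theorem \ref{main} below, whose proof does not use the present one. EUC is a special case of EIC. The indicator of an invariant set spans an invariant subspace, so $L_\infty$-WM implies ergodicity. Three implications remain.

\smallskip

DE $\imp$ EIC. Let $\phi$ be an equivariant map into a separable metric space. The invariant function $d(\phi(x),\phi(x'))$ equals a constant $t$. By separability, for each $r>0$ the preimage of some ball of radius $r$ has positive measure, so $t\le 2r$. Hence $t=0$ and $\phi$ is constant.

\smallskip

WM $\imp L_\infty$-WM. Let $V\subset L_\infty(\mu)$ be finite dimensional and invariant. Passing to real and imaginary parts, we may take $V$ to be a real space of real functions. Each $g$ acts linearly on $V$ and maps the unit ball $V\cap K$ onto itself, so it preserves volume. Proposition \ref{ball}, applied to the normalized volume on $V\cap K$, shows that almost every point of this ball is a constant function. A proper subspace has volume zero, so $V$ consists of constants.

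\smallskip

$L_\infty$-WM $\imp$ DE when $\mu$ is invariant. Given an invariant set $W\subset X\times X$, let $T$ be the integral operator on $L_2(\mu)$ with kernel $\ch_W$. It is compact, commutes with $G$, and has its range in $L_\infty(\mu)$. The eigenspaces of $TT^*$ with nonzero eigenvalue are thus finite dimensional invariant subspaces of $L_\infty(\mu)$, and so they consist of constants. They span a dense subspace of the closure of the range of $T$. Hence that range consists of constants, which means that $\ch_W(x,x')$ depends only on $x'$. By ergodicity $W$ is null or conull.
\end{proof}

\begin{thm}[Glasner--Weiss]\label{main}
For a nonsingular system $\Xb$, the properties WM and EUC are equivalent.
\end{thm}

\begin{proof}
1. Let $\Xb$ be EUC, let $(Y,\nu)$ be an ergodic probability preserving system, and let $W\subset X\times Y$ be invariant. By Fubini's theorem, $x\mapsto\ch_W(x,\cdot)$ is a Borel map into $L_2(\nu)$, equivariant for the Koopman representation. It is therefore equal to a constant vector $u$, which must be fixed by $G$. Since $Y$ is ergodic, $u$ is a constant function, and $W$ is null or conull.

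\medskip

2. Let $\Xb$ be WM and let $\phi:X\to H$ be Borel and equivariant. We regard $H$ as a real Hilbert space, and take $L_2(\mu)$ real as well. After composing $\phi$ with the equivariant injection $v\mapsto v/(1+\|v\|)$, we have $\|\phi\|\le1$.

Let $\xi_1,\xi_2,\dots$ be independent standard normal variables on a probability space $(\Omega,P)$. For each orthonormal basis $e=(e_n)$ of $H$, form the random function
$$
Z_e=\sum_n \xi_n\,\langle\phi(\cdot),e_n\rangle .
$$
The terms are orthogonal in $L_2(P\times\mu)$ and their squared norms add up to $\int\|\phi\|^2\,d\mu\le1$. So the series converges there, and $Z_e$ is a random element of $L_2(\mu)$. For $h\in L_2(\mu)$, put $v_h=\int h\phi\,d\mu\in H$. Then
\begin{equation}\label{normal}
\int Z_e\,h\,d\mu=\sum_n\xi_n\langle v_h,e_n\rangle
\quad\text{has distribution } N(0,\|v_h\|^2).
\end{equation}
A Borel probability measure on a separable Hilbert space is determined by the distributions of the continuous linear functionals (the Cram\'er--Wold theorem). Hence \emph{the law of $Z_e$ does not depend on the basis $e$}. The same is then true of the law $\nu$ of $\tanh Z_e$ on $K$, because $z\mapsto\tanh\circ z$ is a continuous map from $L_2(\mu)$ to $K$.

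Now translating by $g$ merely changes the basis. Indeed, $\langle\phi(g^{-1}x),e_n\rangle=\langle\phi(x),U_ge_n\rangle$ for a.e.\ $x$, and a nonsingular transformation preserves convergence in measure. So, almost surely,
$$
g(\tanh Z_e)=\tanh Z_{U_ge}.
$$
Thus $\nu$ is invariant. By Proposition \ref{ball}, $\tanh Z_e$ is almost surely a constant function on $X$, and so is $Z_e$.

If $\int h\,d\mu=0$, the variable in \eqref{normal} therefore vanishes, and $v_h=0$. This says that every coordinate $\langle\phi(\cdot),e_n\rangle$ is orthogonal to all functions of mean zero. Hence $\phi$ is constant.
\end{proof}

\begin{rmk}
Part 1 is the argument of \cite{MS} and \cite{GW}. The proof of DE $\imp$ EIC also follows \cite{GW}, and the use of the operator $T$ is classical. The passage from representations to Gaussian variables is familiar from Connes and Weiss \cite{CW}. The device of sending a Gaussian process to a compact $G$-space, and considering the extreme invariant measures there, appears in the work of Glasner and Weiss on property (T) \cite{GW97}. The series $Z_e$ is the usual description of a Gaussian measure on a Hilbert space \cite{Bo}. Our contribution is to take the compact space to be $K$, so that one invariant function $E$ serves for all representations and all invariant measures at once.
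\end{rmk}

\section{Gaussian systems}

The proof of WM $\imp$ EUC in \cite{GW} has four steps.
\begin{enumerate}
\item The representation is reduced to a cyclic one without fixed vectors.
\item The associated stationary Gauss process is realized as a probability preserving $G$-system.
\item This system is shown to be ergodic by quoting the spectral theory of Gaussian systems.
\item The space $H$ is identified with the first Wiener chaos, and $\phi$ is turned into an invariant function on the product.
\end{enumerate}
The third step needs more than is stated in the arXiv version of \cite{GW}, where ergodicity is inferred from the absence of fixed vectors. A Gaussian system is ergodic if and only if the representation has no nonzero finite dimensional subrepresentation (see e.g.\ the introduction of \cite{MV}).

\begin{exa}
Let $\Z$ act on $\R^2$ by an irrational rotation. No nonzero vector is fixed. The Gaussian system is the same rotation of the plane, with the standard normal measure, and the distance to the origin is a nonconstant invariant function.
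\end{exa}

To complete that route one must either treat finite dimensional subrepresentations by a separate argument, or apply the ergodic decomposition theorem to the Gaussian system and check that the function of step (4) remains invariant on almost every component. In both cases the Gaussian action still has to be constructed, and for nondiscrete $G$ realized by a measurable action on points.

In the proof above the representation is never decomposed, and no action is defined on $\Omega$. The function $E$ is invariant for every measure on $K$ under consideration, so nothing has to be disintegrated and the Krein--Milman theorem suffices.

\begin{rmks}
\begin{enumerate}
\item
Part 2 of the proof of Theorem \ref{main} uses WM only through the conclusion of Proposition \ref{ball}. That conclusion is therefore one more condition equivalent to weak mixing.
\item
Part 2 needs no regularity of $g\mapsto U_g$, while part 1 involves only a Koopman representation, which is strongly continuous. So it does not matter whether continuity is required in the definition of EUC.
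\item
Local compactness was not used, and both theorems hold as proved for nonsingular Borel actions of Polish groups. In that generality a Gaussian action need not admit a point realization \cite{GTW}.
\end{enumerate}
\end{rmks}

\end{document}
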